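\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\uE}{\underline{\mathrm{E}}}
\newcommand{\uFP}{\underline{\mathrm{FP}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\lk}{lk}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{MainTheorem}{Theorem \ref{theorem:main}}
\theoremstyle{definition}
\newtheorem{Question}[Lemma]{Question}

\title{Bredon--Poincar\'e Duality Groups from the Borromean Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $G$ is a Bredon--Poincar\'e duality group with finitely presented Weyl groups, there need not be a cocompact manifold model for $\uE G$. St.~John-Green deduced this from a theorem of Block and Weinberger. We give a direct proof which uses neither surgery theory nor relative hyperbolisation. From two copies of the exterior of the Borromean rings we build a non-positively curved cube complex of dimension $4$ with a symmetry of order $3$. It satisfies Poincar\'e duality, but two disjoint surfaces fixed by the symmetry have odd intersection number.
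\end{abstract}

\maketitle

\section{Introduction}

A \emph{model for $\uE G$} is a $G$-CW complex with finite stabilisers in which every finite subgroup has contractible fixed point set. It is a \emph{manifold model} if the underlying space is a topological manifold without boundary. Write $WH=N_GH/H$ for the Weyl group of a finite subgroup $H$. Following Davis and Leary \cite{DavisLeary}, we call $G$ a \emph{Bredon--Poincar\'e duality group} over $\ZZ$ if it has type $\uFP$ (see Section \ref{section:review}) and each finite subgroup $H$ has an associated integer $n_H$ such that
\[
H^i(WH,\ZZ[WH])\cong\begin{cases}\ZZ&\text{if } i=n_H,\\ 0&\text{otherwise.}\end{cases}
\]
These conditions hold whenever there is a cocompact manifold model whose fixed point sets are submanifolds.

For finitely presented torsion-free groups, the converse is Wall's question on the realisation of Poincar\'e duality groups by aspherical manifolds. St.~John-Green \cite[Theorem 4.6]{StJohnGreen} showed that the converse fails when torsion is allowed, even if all the Weyl groups are finitely presented. We give an elementary proof of this theorem, with examples in every dimension from $4$ upwards.

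\begin{MainTheorem}
For every $n\ge4$ there is a Bredon--Poincar\'e duality group $G$ of dimension $n$ over $\ZZ$, all of whose finite subgroups have finitely presented Weyl groups, which has no cocompact manifold model for $\uE G$.
\end{MainTheorem}

The theorem excludes all topological manifold models. The action need not be locally linear, and its fixed point sets need not be manifolds.

The proof in \cite{StJohnGreen} takes both the group and the non-existence of a manifold model from Block and Weinberger \cite[Theorems 1.5, 1.8]{BlockWeinberger}, who give two constructions. The first uses Cappell's UNil groups, Wall realisation, and Browder's comparison of equivariant and isovariant homotopy equivalences. The second alters the fixed point set of an action on a torus by finger moves, realises the new embedding by an exotic action, and applies equivariant smoothing and cobordism theory. Both then use relative hyperbolisation. A recent preprint of OpenAI \cite{OpenAI} gives a torsion-free example in dimension $4$. That stronger result rests on an obstruction to disc embedding, the Farrell--Jones conjecture for CAT(0) groups, and $4$-dimensional surgery. For cases in which manifold models do exist, see \cite{DavisLueck} and \cite{Kremer}.

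Our group consists of the lifts to the universal cover of an action of the cyclic group $C_3$ on an explicit finite cube complex $Y$. The proof comes down to two sets of linking numbers. The Borromean rings have linking number $0$ with one another, and this gives Poincar\'e duality for $Y$. Each ring has linking number $1$ with the axis of symmetry, and this gives two components of $Y^{C_3}$ with odd intersection number. In a manifold those components would have to meet. Apart from Gromov's link condition and the CAT(0) fixed point theorem, we need only textbook algebraic topology.

The closest earlier argument is the second construction of Block and Weinberger \cite[\S 2.2]{BlockWeinberger}. The idea of obstructing an embedding of the fixed point set by an intersection number, computed as a linking number in a boundary, is theirs. The complex $Y$ is assembled from Davis's cube complexes with prescribed links \cite[\S 1.2]{Davis}, and is a cubical form of the equivariant reflection group trick \cite{DavisLeary}. Reflection of a Poincar\'e pair with the homotopy type of a graph, and gluings which exchange meridians and longitudes, also appear in \cite{OpenAI}. That the local topology of a CAT(0) complex can differ from its topology at infinity was shown by Davis and Meier \cite{DavisMeier}, and we verify duality with Zeeman's double complex \cite{Zeeman}.

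The groups of Block and Weinberger have the further property that a subgroup of finite index has a cocompact manifold model. This is not part of the theorem above, and we do not prove it for our groups.

\begin{Question}
Is $Y$ homotopy equivalent to a closed topological $4$-manifold?
\end{Question}

\section{A Review of Standard Results}\label{section:review}

A \emph{Bredon module} is a contravariant functor to abelian groups from the category of $G$-sets $G/H$ with $H$ finite. The group $G$ has \emph{type $\uFP$} if the constant functor $\ZZ$ has a resolution of finite length by finitely generated projectives, and its \emph{dimension} is the least length of a projective resolution. A cocompact model $X$ for $\uE G$ provides such a finite resolution, of length $\dim X$, namely the cellular chain complex $G/H\mapsto C_*(X^H)$. Between any two models for $\uE G$ there is a $G$-map, constructed one orbit of cells at a time.

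A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex.

\begin{Lemma}[{\cite[II.5.20, II.4.1, II.2.8]{BridsonHaefliger}}]\label{lemma:cat0}
Let $Y$ be a finite connected cube complex whose vertex links are flag simplicial complexes. Then its universal cover $X$ is a complete CAT(0) space. Every finite group of isometries of $X$ has a non-empty convex, and hence contractible, fixed point set.
\end{Lemma}

\begin{Lemma}[{\cite[I.8.11]{BridsonHaefliger}, \cite[Lemma F.2.2]{Davis}}]\label{lemma:compact supports}
If a group $\Gamma$ acts simplicially, properly and cocompactly on a contractible simplicial complex $Z$, then $\Gamma$ is finitely presented and $H^*(\Gamma,\ZZ\Gamma)\cong H^*_c(Z,\ZZ)$.
\end{Lemma}

Our obstruction is the following property of manifolds, stated with coefficients in $\FF_2$.

\begin{Lemma}\label{lemma:disjoint}
Let $K$ and $K'$ be disjoint compact subsets of a closed topological $n$-manifold $Q$, and let $w\in H^k(Q)$. If $w\frown[Q]$ lies in the image of $H_{n-k}(K)$, then $w$ vanishes on the image of $H_k(K')$.
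\end{Lemma}

\begin{proof}
The class $w\frown[Q]$ comes from the open submanifold $U=Q\setminus K'$. By Poincar\'e duality for $U$ and $Q$ \cite[Theorem 3.35]{Hatcher}, the class $w$ comes from $H^k_c(U)$. It therefore restricts to zero on $K'$.
\end{proof}

\section{The Construction}\label{section:construction}

In this section we build a closed $3$-manifold with an action of $C_3$, and from it the complex $Y$ and the group $G$.

\subsection{The Borromean Rings}

Let $L_1\cup L_2\cup L_3\subset S^3$ be the closure of the pure braid $(\sigma_1\sigma_2^{-1})^3$, and let the circle $\alpha$ be the braid axis. Rotation through $2\pi/3$ about $\alpha$ generates an action of $C_3$ which permutes the $L_i$ cyclically. We have
\[
\lk(L_i,\alpha)=1,\qquad \lk(L_i,L_j)=0\quad(i\ne j).
\]
For the second formula, note that the three linking numbers are equal by symmetry, and that they add up to half the exponent sum of the braid.

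Let $B$ be the complement of a thin invariant open tubular neighbourhood of the link. Its boundary consists of three tori $T_i$, with meridians $\mu_i$ and preferred longitudes $\lambda_i$. The group $H_1(B)$ is free abelian on the $\mu_i$, and a loop $\gamma$ represents $\sum_i\lk(\gamma,L_i)\mu_i$. In particular every $\lambda_i$ is null-homologous in $B$. Form $\widehat B$ by attaching a separate cone to each $T_i$.

\begin{Lemma}\label{lemma:homology of link}
The space $\widehat B$ is connected, $H_1(\widehat B)=0$ and $H_3(\widehat B)\cong\ZZ$. The boundary map
\[
H_2(\widehat B)\cong H_2(B,\partial B)\longrightarrow\bigoplus_{i=1}^3H_1(T_i)
\]
is an isomorphism onto $\ZZ\lambda_1\oplus\ZZ\lambda_2\oplus\ZZ\lambda_3$.
\end{Lemma}

\begin{proof}
The manifold $B$ is connected and the cones kill the generators of $H_1(B)$. For $j\ge2$, excision and Lefschetz duality give $H_j(\widehat B)\cong H_j(B,\partial B)\cong H^{3-j}(B)$. This is $\ZZ^3$ for $j=2$ and $\ZZ$ for $j=3$. The image of the boundary map is the kernel of $H_1(\partial B)\to H_1(B)$, which is $\bigoplus_i\ZZ\lambda_i$. Finally, a surjection $\ZZ^3\to\ZZ^3$ is injective.
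\end{proof}

Take a second copy $B'$ of $B$, and mark everything in it with a prime. Identify $T_1$ with $T_1'$ so that meridian and longitude are exchanged, and use the action to carry this identification to the other two tori. The result is a closed $3$-manifold
\[
N=B\cup B',\qquad \mu_i=\lambda_i',\quad\lambda_i=\mu_i',
\]
on which $C_3$ acts with fixed point set $\alpha\sqcup\alpha'$.

\begin{Lemma}\label{lemma:linking}
The circle $\alpha$ bounds a mod $2$ chain $c$ in $N$ whose intersection number with $\alpha'$ is odd.
\end{Lemma}

\begin{proof}
The braid axis bounds a disc in $S^3$ which meets each $L_i$ once. The part of this disc in $B$ misses $\alpha'$ and has boundary $\alpha+\mu_1+\mu_2+\mu_3$. Each $\mu_i=\lambda_i'$ bounds a chain in $B'$. Viewing $B'$ inside $S^3$, we see that this chain has intersection number $\lk(L_i',\alpha')=1$ with $\alpha'$. Let $c$ be the sum of the punctured disc and these three chains.
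\end{proof}

\subsection{A Cube Complex}

Triangulate $N$ so that the action is simplicial and $B$, $B'$, $\alpha$, $\alpha'$ are subcomplexes, by lifting a suitable triangulation of the $3$-manifold $N/C_3$. Then subdivide barycentrically. Now $B$, $B'$ and the $T_i$ are flag complexes, and an invariant simplex is fixed pointwise. Let $V$ be the vertex set of $N$.

The \emph{support} of a point $x\in[-1,1]^V$ is $\{s\in V:|x_s|<1\}$. For a subcomplex $K$ of $N$, let $P(K)$ be the set of points whose support is empty or spans a simplex of $K$. This is a union of faces of the cube $[-1,1]^V$. It contains every vertex $\varepsilon\in\{\pm1\}^V$, and the link of every vertex is $K$.

Let $\Theta$ be the graph with two vertices $v,v'$ joined by three edges $e_1,e_2,e_3$. Define a subcomplex of $[-1,1]^V\times\Theta$ by
\[
Y=\big(P(B)\times\{v\}\big)\ \cup\ \bigcup_{i=1}^3\big(P(T_i)\times e_i\big)\ \cup\ \big(P(B')\times\{v'\}\big).
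\]
It is connected, because it contains each graph $\{\varepsilon\}\times\Theta$ and a copy of each edge of $[-1,1]^V$. The group $C_3$ acts on $Y$ by permuting the coordinates, and by permuting the $e_i$ as it does the $T_i$. We call the edges $\{\varepsilon\}\times e_i$, and their lifts to the universal cover, \emph{singular}.

\begin{Lemma}\label{lemma:local structure}~
\begin{enumerate}
\item The link of a vertex of $Y$ is a flag triangulation of $\widehat B$ or $\widehat B'$. The link of a singular edge is one of the tori $T_i$. The link of any other cube, of dimension $p$, is a $(3-p)$-sphere.
\item The fixed point set $Y^{C_3}$ is a disjoint union of closed surfaces. Two of its components are
\begin{align*}
A&=\{(x,v):x\in P(\alpha),\ x_s=1\text{ for all }s\notin\alpha\},\\
A'&=\{(x,v'):x\in P(\alpha'),\ x_s=1\text{ for all }s\notin\alpha'\}.
\end{align*}
\end{enumerate}
\end{Lemma}

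\begin{proof}
(1) The link of $(\varepsilon,v)$ consists of $B$ and a cone on each $T_i$, whose apex corresponds to $\{\varepsilon\}\times e_i$. It is flag because $B$ and the $T_i$ are flag and no two apexes are adjacent. The same holds at $(\varepsilon,v')$. The remaining links are links of simplices in $\widehat B$ or $\widehat B'$, and these complexes are combinatorial $3$-manifolds without boundary away from the apexes.

(2) A fixed point has the form $(x,v)$ or $(x,v')$. In the first case the support of $x$ is empty or spans an invariant simplex of $B$, so $x\in P(\alpha)$. Now $P(\alpha)$ is a closed surface, since its vertex links are circles. Its components are obtained by choosing a sign $x_s$ for each $s\notin\alpha$. A component is fixed pointwise if this choice is invariant, and contains no fixed point otherwise. The second case is the same.
\end{proof}

Let $X$ be the universal cover of $Y$, let $\pi$ be its group of deck transformations, and let $G$ be the group of all lifts to $X$ of elements of $C_3$. Thus there is an extension
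\[
1\longrightarrow\pi\longrightarrow G\longrightarrow C_3\longrightarrow1.
\]
By Lemmas \ref{lemma:cat0} and \ref{lemma:local structure}(1), the barycentric subdivision of $X$ is a cocompact model for $\uE G$. Every finite subgroup of $G$ fixes a point and $\pi$ acts freely, so \emph{every non-trivial finite subgroup of $G$ maps isomorphically onto $C_3$}.

\section{Duality}\label{section:duality}

The complex $X$ is not a homology manifold. We show that the extra local homology at its vertices cancels the extra local homology along its singular edges. Coefficients in this section are integers.

\begin{Lemma}\label{lemma:duality}
$H^4_c(X)\cong\ZZ$, and $H^p_c(X)=0$ for $p\neq4$.
\end{Lemma}

\begin{proof}
Orient the cubes of $X$, and use them as a basis both for the finitely supported cochains $C^*_c(X)$ and for the chains $C_*(X)$. In the double complex $C^*_c(X)\otimes C_*(X)$, the elements $\sigma\otimes\tau$ with $\sigma\not\subseteq\tau$ span a subcomplex. Let $D$ be the quotient. It has a generator in bidegree $(p,q)$, and total degree $q-p$, for each $p$-dimensional face $\sigma$ of each $q$-cube $\tau$. Its differentials are the coboundary $\delta$ in $\sigma$ and the boundary $\partial$ in $\tau$. Since $0\le p\le q\le4$, both of its spectral sequences converge.

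Take $\delta$ first. For fixed $\tau$ we have the cochain complex of a closed cube, whose cohomology is $\ZZ$ in degree $0$, generated by the sum of the vertices. Hence the total homology of $D$ is $H_*(X)$.

Now take $\partial$ first. For fixed $\sigma$ we have a shift of the augmented chain complex of its link, with homology
\[
h_q(\sigma)=\widetilde H_{q-p-1}(\Lk\sigma).
\]
For $\sigma\subset\sigma'$ there is a map $h_q(\sigma)\to h_q(\sigma')$ which discards from a cycle the cubes not containing $\sigma'$. The differential induced by $\delta$ is the sum of these maps, weighted by incidence numbers. By Lemmas \ref{lemma:homology of link} and \ref{lemma:local structure}(1), only the rows $q=3$ and $q=4$ are non-zero.

The row $q=3$ is
\[
\bigoplus_{\text{vertices }y}H_2(\Lk y)\longrightarrow\bigoplus_{\text{singular edges }e}H_1(\Lk e),
\]
and on each summand it is, up to signs, the boundary map of Lemma \ref{lemma:homology of link}. The source therefore has a basis with one element for each end of each singular edge $e$, and this element maps to the corresponding longitude in $H_1(\Lk e)=H_1(T_i)$. The two ends of $e$ give $\lambda_i$ and $\lambda_i'=\mu_i$, which form a basis of $H_1(T_i)$. So the map is an isomorphism and this row is acyclic.

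In the row $q=4$, each $h_4(\sigma)$ is infinite cyclic. It is generated by the fundamental cycle of the link, in which every $4$-cube containing $\sigma$ has coefficient $\pm1$. All the maps $h_4(\sigma)\to h_4(\sigma')$ are therefore isomorphisms. They define a local system on $X$, which is constant because $X$ is simply connected. So this row is isomorphic to $C^*_c(X)$.

Comparing the two calculations gives $H^p_c(X)\cong H_{4-p}(X)$, and $X$ is contractible.
\end{proof}

\begin{Prop}\label{prop:BPD}
The group $G$ is a Bredon--Poincar\'e duality group of dimension $4$ over $\ZZ$, and $WH$ is finitely presented for every finite subgroup $H$.
\end{Prop}

\begin{proof}
The cocompact model $X$ shows that $G$ has type $\uFP$ and dimension at most $4$. By Lemmas \ref{lemma:compact supports} and \ref{lemma:duality}, $G$ is finitely presented and the trivial subgroup satisfies the cohomological condition with $n_1=4$. The same lemmas give $H^4(\pi,\ZZ\pi)\ne0$. A projective resolution of the constant Bredon module, evaluated at $G/1$, is a projective $\ZZ\pi$-resolution of $\ZZ$, so the dimension is exactly $4$.

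Let $H$ have order $3$. The covering map identifies $X^H$ locally with $Y^{C_3}$, so $X^H$ is a contractible surface without boundary. Hence $H^*_c(X^H)$ is $\ZZ$, concentrated in degree $2$. Every point of $X^H$ has stabiliser exactly $H$, so an element of $G$ carrying one point of $X^H$ to another normalises $H$. Since $X$ has finitely many $G$-orbits of cells, it follows that the proper action of $WH$ on $X^H$ is cocompact. By Lemma \ref{lemma:compact supports}, $WH$ is finitely presented and satisfies the cohomological condition with $n_H=2$.
\end{proof}

\section{The Obstruction to a Manifold Model}\label{section:obstruction}

In this section we compute the intersection number of $A$ and $A'$, and deduce the theorem. Coefficients are now in $\FF_2$. Each $3$-cube of $Y$ lies in exactly two $4$-cubes, so the sum of all the $4$-cubes is a non-zero class $[Y]\in H_4(Y)$.

\begin{Lemma}\label{lemma:intersection}
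There is a class $u\in H^2(Y)$ with $u\frown[Y]=[A]$ and $\langle u,[A']\rangle=1$.
\end{Lemma}

\begin{proof}
For $(x,t)\in Y$ put $r(x,t)=\sum_{s\in V}(1-|x_s|)$, and cut $Y$ into
\[
R=\{r\le\tfrac12\}\qquad\text{and}\qquad Y_0=\{r\ge\tfrac12\}.
\]
No coordinate $x_s$ vanishes on $R$, so $R$ is a disjoint union of pieces $R_\varepsilon$ indexed by the sign vectors $\varepsilon\in\{\pm1\}^V$. Moving $x$ linearly to $\varepsilon$ is a deformation retraction of $R_\varepsilon$ onto the graph $\{\varepsilon\}\times\Theta$. Hence $H_2(R)=0$.

Away from these graphs $Y$ is a PL $4$-manifold, by Lemma \ref{lemma:local structure}(1). The same linear motion gives the level set $r=\frac12$ a product neighbourhood, in which $A$ and $A'$ are also products. So $Y_0$ is a compact $4$-manifold, with one boundary component $N_\varepsilon=R_\varepsilon\cap Y_0$ for each $\varepsilon$. Reading the numbers $2(1-|x_s|)$ as barycentric coordinates gives
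\[
N_\varepsilon\cong\big(B\times\{v\}\big)\cup\bigcup_{i=1}^3\big(T_i\times e_i\big)\cup\big(B'\times\{v'\}\big)\cong N.
\]
The surface $A$ meets $R_\varepsilon$ exactly when $\varepsilon_s=1$ for all $s\notin\alpha$, and the intersection is then a disc with boundary $\alpha\subset N_\varepsilon$. The same holds for $A'$ and $\alpha'$. Since $\alpha$ and $\alpha'$ are disjoint, the only piece which meets both surfaces is $R_\one$, where $\one=(1,\dots,1)$.

Replace each disc $A\cap R_\varepsilon$ by the copy in $N_\varepsilon$ of the chain $c$ from Lemma \ref{lemma:linking}. This turns $A$ into a cycle $z$ in $Y_0$, and $[z]=[A]$ in $H_2(Y)$ because $H_2(R)=0$. Let $u$ be the image of the Lefschetz dual of $[z]\in H_2(Y_0)$ under
\[
H^2(Y_0,\partial Y_0)\cong H^2(Y,R)\longrightarrow H^2(Y).
\]
By naturality of the cap product, $u\frown[Y]=[z]=[A]$, and $\langle u,[A']\rangle$ is the intersection number in $Y_0$ of $z$ with the properly embedded surface $A'\cap Y_0$. To compute it, push $z$ a little way into the collar of $\partial Y_0$. As $A$ and $A'$ are disjoint, all intersections lie in the collar of $N_\one$. There $A'$ is the product of $\alpha'$ with an interval, and it crosses one copy of $c$. So $\langle u,[A']\rangle=c\cdot\alpha'=1$.
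\end{proof}

\begin{Theorem}\label{theorem:main}
For every $n\ge4$ there is a Bredon--Poincar\'e duality group $G$ of dimension $n$ over $\ZZ$, all of whose finite subgroups have finitely presented Weyl groups, which has no cocompact manifold model for $\uE G$.
\end{Theorem}

\begin{proof}
For $n=4$ take the group $G$ of Section \ref{section:construction}. By Proposition \ref{prop:BPD}, it remains to rule out a cocompact manifold model $M$. Suppose there is one, and choose a $G$-map $\tilde f\colon X\to M$.

The torsion-free group $\pi$ acts freely, properly and cocompactly on $M$. So $Q=M/\pi$ is a closed aspherical manifold, and $\tilde f$ induces a homotopy equivalence $f\colon Y\to Q$. The top non-zero homology of $Y$ is in degree $4$, so $\dim Q=4$ and $f_*[Y]=[Q]$. Write the class of Lemma \ref{lemma:intersection} as $u=f^*w$. Then
\[
w\frown[Q]=f_*[A]\qquad\text{and}\qquad\langle w,f_*[A']\rangle=1,
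\]
and Lemma \ref{lemma:disjoint} shows that $f(A)$ meets $f(A')$.

We may therefore choose points $a,a'\in X$, lying over $A$ and $A'$ respectively, with $\tilde f(a)=\tilde f(a')$. The stabilisers of $a$ and $a'$ have order $3$. Both lie in the stabiliser of $\tilde f(a)$, which is finite and so has order at most $3$. They are thus the same subgroup $H$. But $X^H$ is connected, so its image in $Y$ is a connected subset of $Y^{C_3}$ meeting the two different components $A$ and $A'$. This is a contradiction.

For $n=4+k$ take $G\times\ZZ^k$, acting on $X\times\RR^k$. Its finite subgroups are those of $G$, with fixed point sets $X^H\times\RR^k$, so the proof of Proposition \ref{prop:BPD} applies with all dimensions raised by $k$. On $Y\times(S^1)^k$, the cap product of $u\times1$ with the fundamental class is $[A\times(S^1)^k]$, and $u\times1$ takes the value $1$ on $[A'\times\{\mathrm{pt}\}]$. These two cycles lie in different components of the fixed point set, and the same contradiction follows.
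\end{proof}

\end{document}
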